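\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\ELL}{\mathrm{L}^{2}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\z}{\mathbf{z}}
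\newcommand{\x}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Spectral gaps for the affine-invariant ensemble sampler:\\ log-concave and heavy-tailed targets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the stretch-move ensemble sampler of Goodman and Weare, the default algorithm of the \texttt{emcee} package, has an inverse-polynomial $\ELL$ spectral gap, uniformly over all log-concave targets and all heavy-tailed convex measures of a given tail index. With $N\ge 2d+3$ walkers in $\R^d$, the gap is at least $c/(Nd^{11})$ for every log-concave target and for every Student's t-distribution with at least one degree of freedom, where $c$ is universal. No smoothness, condition number or tuning parameter enters the bound. The mixing time is therefore logarithmic in the accuracy and in the warmness of the initial law. In particular it is polynomial in $d$ from a feasible start, on targets for which random-walk Metropolis has no spectral gap at all.
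\end{abstract}

\tableofcontents

\section{Introduction}

We study the cost of sampling a heavy-tailed distribution $\pi$ on $\R^d$ with a Markov chain which can only evaluate the density up to a constant. Our criterion is $\ELL$-convergence. For a kernel $P$ with invariant distribution $\mu$, we ask whether
\[
\|P^nf-\mu(f)\|_2\le(1-\lambda)^n\cdot\|f-\mu(f)\|_2,\qquad f\in\ELL(\mu),\ n\in\mathbb N,
\]
holds for some $\lambda>0$, and how $\lambda$ depends on $d$ and on $\pi$.

For random-walk Metropolis (RWM) no such $\lambda$ exists once the tails are heavier than exponential \cite{JT}, and weak Poincar\'e inequalities take the place of the spectral gap. Andrieu, Lee, Power and Wang \cite{ALPW} used these inequalities to obtain explicit mixing times for RWM. For a Student's t target their bound is polynomial in $d$ from a warm start, but it contains a power of $u/\varepsilon$, where $u$ measures the warmness of the initial law and $\varepsilon$ is the accuracy. From a \emph{feasible start}, meaning $\log u\in\mathcal O(d)$, it is exponential in $d$. They identify two difficulties: (a) they know of no practical remedy for this sensitivity to initialisation, and (b) each new target requires an estimate of its isoperimetric profile, which is seldom available with the right dependence on $d$.

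We show that on Borell's class of convex measures both difficulties are removed by an algorithm which is already in everyday use. The ensemble sampler of Goodman and Weare \cite{GW,FM} evolves $N$ walkers. At each step one walker proposes to stretch or shrink its distance to another, and a Metropolis test is applied. Our main result implies that, for $N\ge2d+3$,
\[
\Gap(P)\ge\frac{c}{N\cdot d^{11}}
\]
for \emph{every} target whose density $\varpi$ is such that $\varpi^{-1/(d+1)}$ is convex. This covers all log-concave distributions, the Cauchy distribution, and their affine images and restrictions to convex sets. The constant $c$ is universal. Still heavier tails, and all ensembles with $N\ge d+3$, are covered as well. We are not aware of an earlier non-asymptotic bound for this sampler, even for Gaussian targets.

The sampler takes its proposals from the current ensemble, and a spectral gap has to account for every ensemble. This includes those which are nearly contained in a hyperplane, packed into a corner of the support, or scattered through the tails. The paper is organised around this difficulty.

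In Section~\ref{sec:sampler} we define the targets and the sampler and state the main theorem. Section~\ref{sec:single} studies one walker while the others are frozen, and establishes a dichotomy. Either the moving walker satisfies a Poincar\'e inequality, or it escapes quickly from an explicit set determined by the frozen walkers. In Section~\ref{sec:ensemble} we show that in \emph{every} configuration many walkers lie in these sets, and deduce the theorem. Section~\ref{sec:appl} gives mixing times, asymptotic variances, bounds for the sweeps used in software, and extensions beyond convexity. Related work and the limits of our results are discussed in Section~\ref{sec:disc}.

\paragraph*{Notation}
Standard notation is collected in Appendix~\ref{app:notation}. Throughout, $C$ and $c$ are positive universal constants which may change from line to line.

\section{The ensemble sampler and its spectral gap}\label{sec:sampler}

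\subsection{Basic definitions}

\begin{defn}[Convex measures \cite{Borell}]
For $\tau>0$, let $\calC_\tau$ be the class of probability measures $\pi$ on $\R^d$ with a density
\[
\varpi\propto V^{-\beta},\qquad\beta:=d+\tau,
\]
where $V\colon\R^d\to(0,\infty]$ is convex. We write $\K:=\{V<\infty\}$. After modifying $V$ on a null set, we may and do assume that $\K$ is open, so that $V$ is continuous on $\K$.
\end{defn}

\begin{example}
If $\varpi\propto e^{-U}$ with $U$ convex, then $V=e^{U/\beta}$ is convex, so log-concave measures belong to every $\calC_\tau$. The Student's t-distribution with $\tau$ degrees of freedom belongs to $\calC_\tau$, with $V(x)=(\tau+|x|^2)^{1/2}$. Each class is stable under invertible affine maps and under conditioning on convex sets of positive measure.
\end{example}

Powers of order at least one preserve the convexity of $V$, so $\calC_{\tau'}\subseteq\calC_\tau$ for $\tau'\ge\tau$. It is therefore enough to consider $\tau\in(0,1]$.

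\begin{defn}[Stretch move \cite{GW}]
Fix an \emph{anchor} $z\in\R^d$. From $x$, the kernel $P_z$ draws $\zeta$ with density $(2\zeta)^{-1/2}$ on $[\frac12,2]$, and moves to $y=z+\zeta\cdot(x-z)$ with probability
\[
1\wedge\frac{\zeta^{d-1}\cdot\varpi(y)}{\varpi(x)}.
\]
Otherwise it stays at $x$. We write $\calE_z(f):=\calE(P_z,f)$.
\end{defn}

\begin{defn}[Ensemble sampler]
Let $\mu:=\pi^{\otimes N}$ on $(\R^d)^N$. For $i\ne j$, the kernel $P_{ij}$ updates $x_i$ by $P_{x_j}$ and leaves the other coordinates unchanged. The \emph{ensemble kernel} is
\[
P:=\frac{1}{N(N-1)}\sum_{i\ne j}P_{ij}.
\]
\end{defn}

The range $[\frac12,2]$ is the standard choice of \cite{GW,FM}. One step of $P$ costs one new evaluation of the unnormalised density, and the algorithm uses neither $V$ nor $\tau$.

Given an anchor $z$ and $u\ge0$, we write
\[
x^{(u)}:=z+e^{-u}(x-z),\qquad\rho_u(x):=e^{-du}\cdot\varpi\big(x^{(u)}\big).
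\]
The change of variables $y=x^{(v)}$ turns $\rho_{v+u}(x)\,\dd x$ into $\rho_u(y)\,\dd y$. The next lemma holds for any density $\varpi$.

\begin{lem}\label{lem:basic}
The kernel $P_z$ is $\pi$-reversible, with spectrum in $[-\frac14,1]$. Moreover
\begin{align}
\calE_z(f)&=\int_0^{\log2}\frac{e^{-u/2}}{\sqrt2}\int\min\{\rho_0,e^u\rho_u\}(x)\cdot\big(f(x^{(u)})-f(x)\big)^2\,\dd x\,\dd u\label{eq:form}\\
&\ge\frac12\int_0^{\log2}\int\min\{\rho_0,\rho_u\}(x)\cdot\big(f(x^{(u)})-f(x)\big)^2\,\dd x\,\dd u.\label{eq:form-lb}
\end{align}
\end{lem}

\begin{proof}
The kernel preserves each ray $\{z+r\omega:r>0\}$. On this ray the conditional density of $r$ is proportional to $\sigma(r):=r^{d-1}\varpi(z+r\omega)$. The proposal has the symmetric density $q(r,r')=(2rr')^{-1/2}\one\{\frac12\le r'/r\le2\}$, and it is accepted with probability $1\wedge\sigma(r')/\sigma(r)$. This proves reversibility. In particular, contractions and expansions contribute equally to the Dirichlet form. Keeping only contractions and putting $\zeta=e^{-u}$ gives \eqref{eq:form}, and \eqref{eq:form-lb} follows.

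Let $Q$ be the operator on $\ELL(\dd r)$ with kernel $q$. The unitary map $h\mapsto e^{s/2}h(e^s)$ transforms $Q$ into convolution with $2^{-1/2}\one_{[-\log2,\log2]}$. The Fourier transform of this function is at least $\sqrt2\log2\cdot\inf_\xi(\sin\xi)/\xi>-\frac14$. We now drop the nonnegative contribution of rejections and decompose over the level sets of $\sigma$, as in \cite[Lemma~3.1]{Bax}:
\[
\int f\cdot P_zf\cdot\sigma\,\dd r\ge\int_0^\infty\big\langle f\one_{\{\sigma>h\}},Q(f\one_{\{\sigma>h\}})\big\rangle_{\ELL(\dd r)}\,\dd h\ge-\frac14\int f^2\sigma\,\dd r.
\]
Integrating over $\omega$ completes the proof.
\end{proof}

It follows that any average $T$ of the kernels $P_{ij}$ is $\mu$-reversible with spectrum in $[-\frac14,1]$. In particular,
\begin{equation}\label{eq:square}
\|f\|_2^2-\|Tf\|_2^2\ge\tfrac34\cdot\calE(T,f),\qquad\calE(T,f)\le\tfrac54\cdot\|f\|_2^2.
\end{equation}

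\subsection{Main results}

The size of the ensemble enters through
\[
\kappa_N:=\max\Big\{2,\frac{N-1}{N-d-2}\Big\},\qquad N\ge d+3.
\]
We always have $\kappa_N\le d+2$, and $\kappa_N=2$ when $N\ge2d+3$. The following theorem is proved at the end of Section~\ref{sec:ensemble}.

\begin{thm}\label{thm:main}
There is a universal constant $C\ge1$ such that for all $d\ge1$, $\tau\in(0,1]$, $\pi\in\calC_\tau$ and $N\ge d+3$,
\begin{equation}\label{eq:lambda}
\Gap(P)\ge\lambda:=\frac{(C\cdot\kappa_N)^{-12/\tau}}{N\cdot d^{\,13-2\tau}}.
\end{equation}
In particular, $\Gap(P)\ge c/(N\cdot d^{11})$ whenever $\pi\in\calC_1$ and $N\ge2d+3$.
\end{thm}

\begin{cor}\label{cor:mix}
In the setting of Theorem~\ref{thm:main}, draw the initial walkers independently from a law $\nu$ with $\dd\nu/\dd\pi\le u$. Then $\chi^2(\nu^{\otimes N}P^n,\pi^{\otimes N})\le\varepsilon$ as soon as
\[
n\ge\frac{1}{2\lambda}\cdot\Big(N\cdot\log u+\log\frac1\varepsilon\Big).
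\]
\end{cor}

\begin{proof}
We have $\chi^2(\nu^{\otimes N},\mu)\le u^N$, and each step multiplies this divergence by at most $(1-\lambda)^2$.
\end{proof}

The next result shows that the dependence on $N$ is correct for large ensembles, that the condition $N\ge d+3$ is within one walker of necessary, and that some power of $d$ must appear.

\begin{prop}\label{prop:upper}
\begin{enumerate}
\item If $N\le d+1$, then $\Gap(P)=0$ for every $\pi$.
\item If $\pi$ is uniform on a convex body, then $\Gap(P)\le23/(N\cdot d^3)$.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), project the walkers onto their first $N-1$ coordinates. A stretch move multiplies the signed volume of the resulting simplex by $\zeta>0$. The sign of this volume is thus a non-constant invariant function.

For (b), take $f(\x)=\ell(x_1)$, where $\ell$ is affine with mean zero and variance one. Every contraction towards an anchor in the body stays in the body, so \eqref{eq:form} gives
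\[
N\cdot\calE(P,f)=\int\calE_z(\ell)\,\pi(\dd z)\le\frac{2}{\sqrt2}\int_0^\infty u^2e^{-(d-1/2)u}\,\dd u=\frac{2\sqrt2}{(d-\frac12)^3}\le\frac{23}{d^3}.\qedhere
\]
\end{proof}

\section{Functional inequalities for a single walker}\label{sec:single}

\subsection{A dichotomy}

Throughout this section we fix $\tau\in(0,1]$, $\pi\in\calC_\tau$ and a number $\kappa\ge2$. We set
\begin{gather*}
m:=\big\lceil\tau^{-1}\log_2(88\kappa)\big\rceil,\qquad\theta:=2^m,\qquad L:=\beta\theta,\qquad t_0:=\frac1{12\theta},\\
R_0:=4\beta\sqrt{2\kappa},\qquad R_1:=2\theta R_0,\qquad R_2:=4\beta R_1.
\end{gather*}
Note that $1\le\beta\le2d$ and
\begin{equation}\label{eq:theta}
88\kappa\le\theta^\tau\le\theta\le(176\kappa)^{1/\tau}.
\end{equation}
For $x\in\K$, define
\[
\hat x:=\frac{(x,1)}{V(x)}\in\R^{d+1}.
\]
This vector records both the position of a walker and the density at that position.

\begin{defn}[Good and bad anchors]\label{def:good}
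Let $\z=(z_j)$ be a finite non-empty family of points of $\K$. Put
\[
v(\z):=\min_jV(z_j),\qquad J(\z):=\{j:V(z_j)\le L\cdot v(\z)\},
\]
and for $Y\in\R^{d+1}$, with $\inf\emptyset=\infty$,
\[
|Y|_\z:=\inf\Big\{|a|:a\in\R^{J(\z)},\ Y=\sum_{j\in J(\z)}a_j\hat z_j\Big\}.
\]
We call $\z$ \emph{good} if $|\hat x|_\z\le R_1$ for all $x\in\K$, and \emph{bad} otherwise. The \emph{escape set} of $\z$ is
\[
A(\z):=\big\{x\in\K:V(x)>L\cdot v(\z)\ \text{ or }\ |\hat x|_\z\le\sqrt{2\kappa}\big\}.
\]
\end{defn}

These notions are unchanged when $V$ is multiplied by a constant. Goodness is a Borel condition on $\z$, because it can be tested on a countable dense subset of $\K$. The main result of this section is the following. Its proof relies on three lemmas and is given in Section~\ref{subsec:proof-dich}.

\begin{prop}\label{prop:dich}
Let $\Lambda:=C\cdot d^{\,12-2\tau}\cdot\theta^{11}$, with $C$ a sufficiently large universal constant. Let $\z$ consist of at most $2d+2$ points of $\K$, and let $f\in\ELL(\pi)$.
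\begin{enumerate}
\item If $\z$ is good, then
\[
\var_\pi(f)\le\Lambda\cdot\sum_j\calE_{z_j}(f).
\]
\item If $\z$ is bad, then
\[
\int_{A(\z)}f^2\,\dd\pi\le\Lambda\cdot\sum_j\calE_{z_j}(f)+\frac1{4\kappa}\cdot\|f\|_2^2.
\]
\end{enumerate}
\end{prop}

The second inequality has the shape of a weak Poincar\'e inequality, but its remainder is measured in $\ELL$ and not in the oscillation norm. This is what will allow us to absorb the remainder and obtain a true gap.

\subsection{A Hardy inequality in the tails}

A walker with much lower density than its anchor gains by contracting towards it.

\begin{lem}\label{lem:tail}
Let $z\in\K$ and $T:=\{x\in\K:V(x)\ge L\cdot V(z)\}$. For $f\in\ELL(\pi)$,
\[
\int_Tf^2\,\dd\pi\le16m^3\cdot\calE_z(f)+11\cdot\theta^{-\tau}\cdot\|f\|_2^2.
\]
\end{lem}

\begin{proof}
Let $x\in T$ and $0\le v\le m\log2$. By convexity,
\[
V(x^{(v)})\le e^{-v}V(x)+V(z)\le e^{-v}(1+\beta^{-1})\cdot V(x).
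\]
Since $(1+\beta^{-1})^\beta\le e$, this gives
\begin{equation}\label{eq:gain}
\rho_0(x)\le e^{1-\tau v}\cdot\rho_v(x).
\end{equation}
For $u\in I:=[(1-m^{-1})\log2,\log2]$, write
\[
f(x)^2\le2f(x^{(mu)})^2+2m\sum_{i=0}^{m-1}\big(f(x^{((i+1)u)})-f(x^{(iu)})\big)^2,
\]
and integrate against $\rho_0(x)\,\dd x$ on $T$. By \eqref{eq:gain}, the first term contributes at most $2e^{1-\tau mu}\|f\|_2^2\le4e\,\theta^{-\tau}\|f\|_2^2$.

In the $i$-th summand, \eqref{eq:gain} gives $\rho_0\le e\cdot\min\{\rho_{iu},\rho_{(i+1)u}\}$. After the change of variables $y=x^{(iu)}$, the integral of this summand is at most
\[
e\int\min\{\rho_0,\rho_u\}(y)\cdot\big(f(y^{(u)})-f(y)\big)^2\,\dd y.
\]
By \eqref{eq:form-lb}, the average of this quantity over $u\in I$ is at most $2em\,\calE_z(f)/\log2$. We conclude by noting that $4e<11$ and $4e/\log2<16$.
\end{proof}

\subsection{A local Poincar\'e inequality on the cone}

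For $Y=(y,t)\in\R^d\times(0,\infty)$, we write $t(Y):=t$ and
\[
\varphi(Y):=t\cdot V(y/t).
\]
The function $\varphi$ is convex and positively homogeneous, hence subadditive, and $\varphi(\hat x)=1$.

Let $\hat\pi$ be the law of $r\hat x$, where $x\sim\pi$ and $r\sim\mathrm{Gamma}(\beta,1)$ are independent. Substituting $y=tx$ and $r=tV(x)$ shows that $\hat\pi$ has density
\begin{equation}\label{eq:lift}
\hat\varpi(Y)\propto t(Y)^{\tau-1}\cdot e^{-\varphi(Y)},\qquad t(Y)>0.
\end{equation}
We extend a function $f$ on $\R^d$ by $f(y,t):=f(y/t)$ for $t>0$, and by zero for $t\le0$. This extension preserves the $\ELL$ norm. Markov's inequality gives $\mathbb P(r>4\beta)\le\frac14$, and also $\mathbb P(r<\beta/12)\le e^{11\beta/12}\,\mathbb E[e^{-11r}]\le e/12$. Hence
\begin{equation}\label{eq:gamma}
\mathbb P(\beta/12\le r\le4\beta)\ge\tfrac12.
\end{equation}

On the cone, a contraction towards $z$ becomes a \emph{translation} by a positive multiple of $\hat z$. By subadditivity, such a translation increases $\varphi$ by at most the size of the multiple. This one-sided bound replaces all smoothness assumptions.

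\begin{lem}\label{lem:move}
Let $z\in\K$, $s_0\in(0,1]$ and $S:=\{Y:s_0\le t(Y)\cdot V(z)\le H\}$. Then
\[
\int_S\int_0^{s_0}\big(f(Y+s\hat z)-f(Y)\big)^2\,\dd s\,\hat\pi(\dd Y)\le11\cdot H\cdot\calE_z(f).
\]
\end{lem}

\begin{proof}
Let $Y=r\hat x\in S$, so that $t=r/V(x)$. Then $f(Y+s\hat z)=f(x^{(u)})$, where
\[
e^u=1+\frac{s}{t\cdot V(z)}\in[1,2].
\]
For fixed $Y$ we change variables from $s$ to $u$, and note that $\dd s=tV(z)e^u\,\dd u\le2H\,\dd u$.

Put $w:=(e^u-1)V(z)/V(x)$, so that $s=rw$. For fixed $(x,u)$, the constraint $s\le s_0$ forces $rw\le1$, and
\[
\mathbb P(rw\le1)\le e\cdot\mathbb E[e^{-wr}]=e\cdot(1+w)^{-\beta}.
\]
On the other hand, convexity gives $V(x^{(u)})\le e^{-u}(1+w)V(x)$. Therefore
\[
(1+w)^{-\beta}\cdot\rho_0(x)\le\min\{\rho_0,\rho_u\}(x).
\]
Integrating first over $r$ and then using \eqref{eq:form-lb}, we obtain the bound $4eH\cdot\calE_z(f)$.
\end{proof}

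Our only isoperimetric input is the following classical fact. If $\omega$ is a finite measure with a log-concave density on a Euclidean space, supported in a set of diameter $D$, then every Lipschitz function $F$ satisfies
\begin{equation}\label{eq:PW}
\inf_{a\in\R}\int(F-a)^2\,\dd\omega\le D^2\cdot\int|\nabla F|^2\,\dd\omega.
\end{equation}
This is the Payne--Weinberger inequality \cite{PW} with a log-concave weight \cite{FNT}. It also follows from the isoperimetric inequality of \cite{LS} and Cheeger's inequality.

\begin{lem}\label{lem:local}
Let $\z$ consist of at most $2d+2$ points of $\K$, with $v(\z)=1$. Assume that the vectors $\hat z_j$, $j\in J:=J(\z)$, span $\R^{d+1}$, and put
\[
B:=\{Y:t(Y)\ge t_0,\ |Y|_\z\le R_2\}.
\]
Then, with $\Lambda_0:=C\cdot d^{\,12-2\tau}\cdot\theta^{11}$, every $f\in\ELL(\pi)$ satisfies
\[
\inf_{a\in\R}\int_B(f-a)^2\,\dd\hat\pi\le\Lambda_0\cdot\sum_{j\in J}\calE_{z_j}(f).
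\]
\end{lem}

\begin{proof}
Both sides are continuous in $\ELL(\pi)$, so we may assume that $f$ is bounded and Borel. The norm $|\cdot|_\z$ is Euclidean, and the squared dual norm of a gradient is $\sum_{j\in J}(\hat z_j\cdot\nabla F)^2$.

For $j\in J$ we have $1\le V(z_j)\le L$. Thus $t(\hat z_j)\le1$, and $t(Y)\le\sqrt{2d+2}\cdot|Y|_\z$ by the Cauchy--Schwarz inequality. Put $t_1:=2\sqrt{2d+2}\cdot R_2$. We call $\xi=\sum_{j\in J}s_j\hat z_j$ an \emph{$\eta$-shift} if all $s_j\ge0$ and $\sum_js_j\le\eta$. For $Y\in B$ and a $t_0$-shift $\xi$, we have $\varphi(Y+\xi)\le\varphi(Y)+1$ and $t(Y)\le t(Y+\xi)\le2t(Y)$. By \eqref{eq:lift},
\begin{equation}\label{eq:shift}
\hat\varpi(Y)\le6\cdot\hat\varpi(Y+\xi),\qquad t_0\le t(Y+\xi)\le t_1.
\end{equation}

\emph{Step 1: a single increment.} We claim that for every $(t_0/2)$-shift $\xi$, every $j\in J$ and every $s\in[0,t_0/2]$,
\begin{equation}\label{eq:incr}
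\int_B\big(f(Y+\xi+s\hat z_j)-f(Y+\xi)\big)^2\,\hat\pi(\dd Y)\le C\cdot\frac{t_1L}{t_0}\cdot\calE_{z_j}(f).
\end{equation}
To see this, compare both values of $f$ with $f(Y+\xi+s'\hat z_j)$, where $s'$ is uniform on $[t_0/2,t_0]$. Each of the two resulting differences has the form $f(Y'+s''\hat z_j)-f(Y')$. Here $Y'-Y$ is a fixed $t_0$-shift, and $s''$ has a density bounded by $2/t_0$ on $[0,t_0]$. We change variables from $Y$ to $Y'$ using \eqref{eq:shift}. Since $t_0\le t(Y')V(z_j)\le t_1L$, Lemma~\ref{lem:move} applies with $s_0=t_0$ and $H=t_1L$, and gives \eqref{eq:incr}.

\emph{Step 2: smoothing.} Let $h:=t_0/(4d+4)$, let $(S_j)_{j\in J}$ be independent and uniform on $[0,h]$, and define
\[
F(Y):=\mathbb E\Big[f\Big(Y+\sum_{j\in J}S_j\hat z_j\Big)\Big].
\]
Every partial sum of the $S_j\hat z_j$ is a $(t_0/2)$-shift. Adding the terms one at a time and applying \eqref{eq:incr} to each increment gives
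\begin{equation}\label{eq:close}
\int_B(F-f)^2\,\dd\hat\pi\le C\cdot d\cdot\frac{t_1L}{t_0}\cdot\sum_{j\in J}\calE_{z_j}(f).
\end{equation}
The function $F$ is uniformly Lipschitz in each of the spanning directions $\hat z_j$, and hence Lipschitz. With $\xi_j:=\sum_{i\ne j}S_i\hat z_i$, we have almost everywhere
\[
\hat z_j\cdot\nabla F(Y)=h^{-1}\cdot\mathbb E\big[f(Y+\xi_j+h\hat z_j)-f(Y+\xi_j)\big].
\]
Jensen's inequality and \eqref{eq:incr} now yield
\begin{equation}\label{eq:grad}
\int_B\sum_{j\in J}(\hat z_j\cdot\nabla F)^2\,\dd\hat\pi\le\frac{C}{h^2}\cdot\frac{t_1L}{t_0}\cdot\sum_{j\in J}\calE_{z_j}(f).
\end{equation}

\emph{Step 3: conclusion.} The set $B$ is convex, with $|\cdot|_\z$-diameter at most $2R_2$. On $B$, the factor $t^{\tau-1}$ in \eqref{eq:lift} varies by a ratio of at most $(t_1/t_0)^{1-\tau}$. Applying \eqref{eq:PW} to the log-concave weight $e^{-\varphi}\one_B$, we get
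\[
\inf_a\int_B(F-a)^2\,\dd\hat\pi\le4R_2^2\cdot(t_1/t_0)^{1-\tau}\cdot\int_B\sum_{j\in J}(\hat z_j\cdot\nabla F)^2\,\dd\hat\pi.
\]
Together with \eqref{eq:close} and \eqref{eq:grad}, this proves the required inequality with the constant $C\cdot(t_1/t_0)^{2-\tau}\cdot L\cdot R_2^2\cdot h^{-2}$. Since $\kappa\le\theta$, we have
\[
t_1/t_0\le Cd^{5/2}\theta^{5/2},\qquad L\le2d\theta,\qquad R_2\le Cd^2\theta^{3/2},\qquad h^{-1}\le Cd\theta.
\]
The constant is therefore at most $C\cdot d^{\,12-5\tau/2}\cdot\theta^{11}$.
\end{proof}

\subsection{Proof of the dichotomy}\label{subsec:proof-dich}

\begin{proof}[Proof of Proposition~\ref{prop:dich}]
Rescale $V$ so that $v(\z)=1$, and write $\mathcal D:=\sum_j\calE_{z_j}(f)$. Applying Lemma~\ref{lem:tail} to an anchor with $V(z_j)=1$, we have for all $a\in\R$
\begin{equation}\label{eq:tail2}
\int_{\{V>L\}}(f-a)^2\,\dd\pi\le16m^3\cdot\mathcal D+11\cdot\theta^{-\tau}\cdot\|f-a\|_2^2.
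\end{equation}
If $V(x)\le L$ and $r\ge\beta/12$, then $t(r\hat x)\ge t_0$. We will use this in both cases.

(a) Suppose that $\z$ is good. Then the vectors $\hat z_j$, $j\in J(\z)$, span $\R^{d+1}$. Let $B$ be as in Lemma~\ref{lem:local}. If $V(x)\le L$ and $r\in[\beta/12,4\beta]$, then $r\hat x\in B$. Let $a$ be the $\hat\pi$-average of $f$ over $B$. By \eqref{eq:gamma} and Lemma~\ref{lem:local},
\[
\int_{\{V\le L\}}(f-a)^2\,\dd\pi\le2\int_B(f-a)^2\,\dd\hat\pi\le2\Lambda_0\cdot\mathcal D.
\]
We add \eqref{eq:tail2} and use $11\theta^{-\tau}\le\frac12$, to obtain $\|f-a\|_2^2\le(4\Lambda_0+32m^3)\cdot\mathcal D$.

(b) Suppose that $\z$ is bad, and let $A':=A(\z)\cap\{V\le L\}$. If the vectors $\hat z_j$, $j\in J(\z)$, do not span $\R^{d+1}$, then $A'$ lies in an affine hyperplane and is $\pi$-null. If $\pi(A')=0$, the claim follows from \eqref{eq:tail2} and \eqref{eq:theta}. We may therefore assume that $\pi(A')>0$, so that Lemma~\ref{lem:local} applies. Put
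\[
B_0:=\{Y:t(Y)\ge t_0,\ |Y|_\z\le R_0\}\subseteq B.
\]
If $x\in A'$ and $r\in[\beta/12,4\beta]$, then $r\hat x\in B_0$. Hence
\begin{equation}\label{eq:B0}
\int_{A'}f^2\,\dd\pi\le2\int_{B_0}f^2\,\dd\hat\pi.
\end{equation}

We next show that $B_0$ carries a small part of the mass of $B$:
\begin{equation}\label{eq:expand}
\hat\pi(B_0)\le e\cdot\theta^{-\tau}\cdot\hat\pi(B).
\end{equation}
Since $\z$ is bad, some $x\in\K$ has $|\hat x|_\z>R_1$. The vector $p:=R_1\hat x/|\hat x|_\z$ then satisfies
\[
|p|_\z=R_1,\qquad\varphi(p)\le1,\qquad t(p)>0.
\]
A line parallel to $p$ which meets the compact convex set $B_0$ does so in a segment $\{Y_0+sp:0\le s\le b\}$, where $b\le2R_0/R_1=1/\theta$. The longer segment $\{Y_0+sp:0\le s\le1\}$ lies in $B$. For $0\le s\le1/\theta$,
\[
\varphi(Y_0+\theta sp)\le\varphi(Y_0+sp)+1,\qquad t(Y_0+\theta sp)\le\theta\cdot t(Y_0+sp).
\]
By \eqref{eq:lift}, it follows that
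\[
\int_0^1\hat\varpi(Y_0+sp)\,\dd s=\theta\int_0^{1/\theta}\hat\varpi(Y_0+\theta sp)\,\dd s\ge\frac{\theta^\tau}{e}\int_0^{b}\hat\varpi(Y_0+sp)\,\dd s.
\]
Integrating over all such lines proves \eqref{eq:expand}.

Let $a$ again be the average of $f$ over $B$, so that $a^2\le\|f\|_2^2/\hat\pi(B)$. By \eqref{eq:B0}, Lemma~\ref{lem:local} and \eqref{eq:expand},
\[
\int_{A'}f^2\,\dd\pi\le4\int_B(f-a)^2\,\dd\hat\pi+4a^2\cdot\hat\pi(B_0)\le4\Lambda_0\cdot\mathcal D+4e\cdot\theta^{-\tau}\cdot\|f\|_2^2.
\]
Finally, add \eqref{eq:tail2} for the constant $0$. The resulting coefficient of $\|f\|_2^2$ is at most $22\theta^{-\tau}$, which is at most $1/(4\kappa)$ by \eqref{eq:theta}.

In both cases the coefficient of $\mathcal D$ is at most $4\Lambda_0+32m^3$, and $m\le\theta$.
\end{proof}

\section{From one walker to the ensemble}\label{sec:ensemble}

Proposition~\ref{prop:dich}(b) is useful only if walkers lie in the escape sets defined by the others. This always happens, because more than $d+1$ vectors in $\R^{d+1}$ must satisfy linear relations.

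\begin{lem}\label{lem:count}
Let $M\ge d+2$ and $\kappa\ge M/(M-d-1)$. For every $\x\in\K^M$, at least $(M-d-1)/2$ indices $i$ satisfy $x_i\in A(\x_{-i})$.
\end{lem}

\begin{proof}
Let $J:=J(\x)$. If $i\notin J$, then $V(x_i)>L\cdot v(\x)=L\cdot v(\x_{-i})$, and so $x_i\in A(\x_{-i})$.

Let $H$ be the orthogonal projection of $\R^J$ onto the space of relations $\{a:\sum_{j\in J}a_j\hat x_j=0\}$. Its trace is at least $|J|-d-1$. For $i\in J$, the $i$-th column $a$ of $H$ is a relation with $a_i=|a|^2=H_{ii}$. Since $J\setminus\{i\}\subseteq J(\x_{-i})$, solving this relation for $\hat x_i$ shows that
\[
|\hat x_i|_{\x_{-i}}^2\le1/H_{ii}\qquad\text{whenever }H_{ii}>0.
\]
Thus $x_i\in A(\x_{-i})$ also holds when $i\in J$ and $H_{ii}\ge1/(2\kappa)$.

Let $q$ be the number of indices with $x_i\in A(\x_{-i})$. As $H_{ii}\le1$, we obtain
\[
M-d-1\le(M-|J|)+\sum_{i\in J}H_{ii}\le q+\frac{M}{2\kappa}\le q+\frac{M-d-1}{2}.\qedhere
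\]
\end{proof}

We also need a standard form of the Efron--Stein inequality. For $I\subseteq\{1,\dots,N\}$, let $E_I$ denote integration of the coordinates in $I$ against $\pi$. If $I$ is a uniformly random subset of size $N_0$, then
\begin{equation}\label{eq:ES}
\var_\mu(f)\le\frac{N}{N_0}\cdot\mathbb E_I\big[\|f-E_If\|_2^2\big].
\end{equation}
Indeed, in the orthogonal Hoeffding decomposition $f=\sum_Sf_S$ we have $\|f-E_If\|_2^2=\sum_{S\cap I\ne\emptyset}\|f_S\|_2^2$. Each non-empty $S$ meets $I$ with probability at least $N_0/N$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\kappa=\kappa_N$ in Section~\ref{sec:single}. Let $f\in\ELL(\mu)$, and write $\calE_{ij}(f):=\calE(P_{ij},f)$.

\emph{Step 1: the case $d+3\le N\le2d+3$.} Put $M:=N-1$, so that $\kappa_N=M/(M-d-1)$. Fix an index $k$, and let $f_k:=f-E_{\{k\}}f$. For $i\ne k$, let $\z^i$ be the family of walkers other than $i$ and $k$. Let $G$ be the event that at least one of the families $\z^i$ is good. This event does not depend on $x_k$.

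On $G$, we apply Proposition~\ref{prop:dich}(a) to $f$ as a function of $x_k$, and integrate over the other walkers:
\begin{equation}\label{eq:onG}
\int_Gf_k^2\,\dd\mu\le\Lambda\cdot\sum_{j\ne k}\calE_{kj}(f).
\end{equation}

Outside $G$, all the families $\z^i$ are bad. Lemma~\ref{lem:count}, applied to the $M$ walkers other than $k$, gives
\[
\one_{G^\complement}\le\frac{2}{M-d-1}\cdot\sum_{i\ne k}\one\big\{\z^i\text{ is bad},\ x_i\in A(\z^i)\big\}.
\]
For each $i$, we apply Proposition~\ref{prop:dich}(b) to $f_k$ as a function of $x_i$, and integrate over the other walkers. This yields
\[
\int_{G^\complement}f_k^2\,\dd\mu\le\frac{2}{M-d-1}\cdot\sum_{i\ne k}\Big\{\Lambda\cdot\sum_{j\ne i,k}\calE_{ij}(f_k)+\frac{\|f_k\|_2^2}{4\kappa_N}\Big\}.
\]
For $i,j\ne k$, the positive operator $\Id-P_{ij}$ commutes with the orthogonal projection $E_{\{k\}}$. Hence $\calE_{ij}(f_k)\le\calE_{ij}(f)$, and
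\begin{equation}\label{eq:offG}
\int_{G^\complement}f_k^2\,\dd\mu\le\frac{2\Lambda}{M-d-1}\cdot\sum_{i\ne j}\calE_{ij}(f)+\frac12\cdot\|f_k\|_2^2.
\end{equation}

We add \eqref{eq:onG} and \eqref{eq:offG}, absorb the last term, and sum over $k$. Using \eqref{eq:ES} with $N_0=1$, and $N\le2M$, we find
\[
\var_\mu(f)\le\sum_k\|f_k\|_2^2\le(2+8\kappa_N)\cdot\Lambda\cdot\sum_{i\ne j}\calE_{ij}(f)\le10\kappa_N\Lambda N^2\cdot\calE(P,f).
\]

\emph{Step 2: general $N$.} Let $N_0:=\min\{N,2d+3\}$, and note that $\kappa_{N_0}=\kappa_N$. For $|I|=N_0$, let $P^I$ be the average of the kernels $P_{ij}$ over distinct $i,j\in I$. Applying Step 1 with the coordinates outside $I$ held fixed gives
\[
\|f-E_If\|_2^2\le10\kappa_N\Lambda N_0^2\cdot\calE(P^I,f).
\]
Since $\mathbb E_I[P^I]=P$, inequality \eqref{eq:ES} shows that
\[
\var_\mu(f)\le10\kappa_N\Lambda N_0N\cdot\calE(P,f).
\]
Now $N_0\le5d$ and $\kappa_N\le\theta$. The constant is thus at most $C\cdot N\cdot d^{\,13-2\tau}\cdot\theta^{12}$, and by \eqref{eq:theta} this is at most $1/\lambda$ for a suitable choice of $C$ in \eqref{eq:lambda}. The spectrum of $P$ on $\ELL_0(\mu)$ therefore lies in $[-\frac14,1-\lambda]$. As $\lambda\le\frac34$, the theorem follows.
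\end{proof}

\section{Applications}\label{sec:appl}

Throughout this section, $\lambda$ is given by \eqref{eq:lambda}.

\subsection{Mixing times: examples}

\begin{example}[Student's t]
Let $\pi$ be any invertible affine image of the Student's t-distribution with $\tau\ge1$ degrees of freedom, possibly conditioned on a convex set. Take $N=2d+3$ and a feasible start. By Corollary~\ref{cor:mix}, after
\[
\mathcal O\big(d^{12}\cdot(d^2+\log\varepsilon^{-1})\big)
\]
density evaluations the whole ensemble is $\varepsilon$-close in $\chi^2$-divergence to $N$ independent draws from $\pi$. For $\tau<1$ the bound is still polynomial in $d$, with a constant depending on $\tau$. The corresponding bound for RWM in \cite[Section~5.2]{ALPW} is exponential in $d$ and polynomial in $1/\varepsilon$.
\end{example}

\begin{example}[Starting in a small ball]
In practice the walkers are often started in a small ball around a point of high density \cite{FM}. Let $\pi\in\calC_\tau$, and let $\nu$ be uniform on a ball of radius $r$ on which $\varpi\ge e^{-\Delta}\sup\varpi$. Suppose that some ball of radius $R$ has $\pi$-measure at least $\frac12$. Comparing volumes gives $\dd\nu/\dd\pi\le2e^\Delta(R/r)^d$, so it suffices to take
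\[
n\ge\frac1{2\lambda}\cdot\Big\{N\cdot\Big(1+\Delta+d\cdot\log\frac Rr\Big)+\log\frac1\varepsilon\Big\}.
\]
The scale and the conditioning of the target enter only through $\log(R/r)$.
\end{example}

\begin{example}[Exact line sampling is not enough]
The density $\varpi\propto(1+|x_1|)^{-3}\one\{|x_2|<1\}$ on $\R^2$ belongs to $\calC_1$, so Theorem~\ref{thm:main} applies to it. Hit-and-run, which resamples exactly along a line of uniformly random direction, has no spectral gap for this target. Indeed, a random chord of the strip has horizontal extent larger than $s$ with probability $\mathcal O(1/(1+s))$. The conductance of the set $\{x_1>R\}$ is therefore $\mathcal O(R^{-1}\log R)$.
\end{example}

\subsection{Asymptotic variance}

Let $\pi\in\calC_1$, $N\ge2d+3$ and $f\in\ELL(\pi)$, and put $\bar f(\x):=N^{-1}\sum_if(x_i)$. By the spectral theorem,
\[
\var(P,\bar f)\le\frac2\lambda\cdot\var_\mu(\bar f)\le C\cdot d^{11}\cdot\var_\pi(f).
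\]
The stationary chain thus satisfies a central limit theorem for every square-integrable observable \cite{KV}. The number of density evaluations per effective sample is bounded independently of $N$ and of the target.

\subsection{Sweeps and related samplers}

Implementations usually update all walkers in a sweep. The \emph{cyclic sweep} $S_{\rm cyc}$ of \cite{GW} applies the kernels $P_k:=(N-1)^{-1}\sum_{j\ne k}P_{kj}$ for $k=1,\dots,N$ in turn. The \emph{parallel sweep} $S_{\rm par}$ is that of \cite{FM}, with the split redrawn each time. It picks a uniformly random set $I$ of $\lfloor N/2\rfloor$ walkers. It then updates each walker in $I$ using a uniform anchor from $I^\complement$, and afterwards each walker in $I^\complement$ using a uniform anchor from $I$.

\begin{prop}
In the setting of Theorem~\ref{thm:main}, every $f\in\ELL_0(\mu)$ satisfies
\[
\|S_{\rm cyc}f\|_2^2\le\Big(1-\frac{\lambda}{3N}\Big)\cdot\|f\|_2^2,\qquad\|S_{\rm par}f\|_2^2\le\Big(1-\frac{3\lambda}{4}\Big)\cdot\|f\|_2^2.
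\]
\end{prop}

\begin{proof}
For the cyclic sweep, relabel the walkers so that $S_{\rm cyc}f=f_N$, where $f_0=f$ and $f_k=P_kf_{k-1}$. Put $e_k:=\calE(P_k,f_{k-1})$. Since $P_k$ has spectrum in $[-\frac14,1]$, we have $\|f\|_2^2-\|f_N\|_2^2\ge\frac34\sum_ke_k$ and $\|f_k-f_{k-1}\|_2^2\le\frac54e_k$. By the triangle inequality and \eqref{eq:square},
\[
\calE(P_k,f)^{1/2}\le e_k^{1/2}+(\tfrac54)^{1/2}\cdot\|f-f_{k-1}\|_2\le\tfrac54\cdot\sum_{i\le k}e_i^{1/2}.
\]
Squaring and averaging over $k$ gives
\[
\lambda\cdot\|f\|_2^2\le\calE(P,f)\le\tfrac{25}{12}\cdot N\cdot\big(\|f\|_2^2-\|f_N\|_2^2\big).
\]

For the parallel sweep, condition on $I$. The second half of the sweep is the product of the commuting contractions $T_k:=|I|^{-1}\sum_{j\in I}P_{kj}$, for $k\in I^\complement$. For each such $k$, the image of $f$ under the sweep has squared norm at most $\|T_kf\|_2^2\le\|f\|_2^2-\frac34\calE(T_k,f)$. Average over $k$ and $I$, and use Jensen's inequality and $\mathbb E[T_k]=P$.
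\end{proof}

\begin{rem}
The snooker algorithm \cite{GRG} replaces $P_z$ by the orthogonal projection $H_z$, which resamples exactly on the line through the walker and its anchor. Since $P_zH_z=H_z$, we have $\calE_z(f)=\calE_z(f-H_zf)\le\frac54\calE(H_z,f)$. Its ensemble kernel therefore has spectral gap at least $\frac45\lambda$.
\end{rem}

\subsection{Beyond convex measures}

A bounded perturbation of $\pi$ changes $\pi^{\otimes N}$ by a factor which is exponential in $N$. Our argument does not pay this price.

\begin{prop}
Let $\pi\in\calC_\tau$ and $\dd\pi'\propto e^{-W}\dd\pi$, with $\|W\|_\osc\le b$. Then Theorem~\ref{thm:main} holds for the target $\pi'$, with $\kappa_N$ replaced by $e^b\kappa_N$ in \eqref{eq:lambda}.
\end{prop}

\begin{proof}
Apply Section~\ref{sec:single} to $\pi$ with $\kappa=e^b\kappa_N$. By \eqref{eq:form}, the form $\calE_z$ is monotone and homogeneous in the density. Proposition~\ref{prop:dich} therefore holds for $\pi'$, with the same good families and escape sets, once $\Lambda$ and $1/(4\kappa)$ are replaced by $e^b\Lambda$ and $1/(4\kappa_N)$. Lemma~\ref{lem:count} still applies. The argument of Section~\ref{sec:ensemble} then gives the Poincar\'e constant $10\kappa\Lambda N_0N$, as before.
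\end{proof}

A target which is convex except on a set of small measure satisfies a weak Poincar\'e inequality.

\begin{prop}\label{prop:wpi}
Suppose that $\pi\ge(1-\epsilon)\cdot\pi_0$, where $\pi$ has a density and $\pi_0\in\calC_\tau$. Then for bounded $f\in\ELL_0(\mu)$,
\[
\|f\|_2^2\le\lambda^{-1}\cdot\calE(P,f)+N\epsilon\cdot\|f\|_\osc^2,
\]
and consequently
\[
\|P^nf\|_2^2\le(1-\tfrac34\lambda)^n\cdot\|f\|_2^2+N\epsilon\cdot\|f\|_\osc^2.
\]
\end{prop}

\begin{proof}
Let $\mu_0:=\pi_0^{\otimes N}$, so that $\mu\ge(1-\epsilon)^N\mu_0$. By \eqref{eq:form} and Theorem~\ref{thm:main}, $\calE(P,f)\ge\lambda(1-\epsilon)^N\var_{\mu_0}(f)$. Also,
\[
\|f\|_2^2\le\mu\big((f-\mu_0(f))^2\big)\le(1-\epsilon)^N\cdot\var_{\mu_0}(f)+N\epsilon\cdot\|f\|_\osc^2.
\]
This proves the first claim. The second follows by iterating \eqref{eq:square}, as $P$ does not increase oscillations.
\end{proof}

\begin{example}[Sub-exponential tails]
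Let $\varpi\propto\exp(-\|x\|^\eta)$, for an arbitrary norm and $\eta\in(0,1)$. The function $v\mapsto\exp(v^\eta/(d+1))$ is concave on $[0,v_0]$ and convex on $[v_0,\infty)$, where $v_0^\eta=(d+1)(1-\eta)/\eta$. Replacing it on $[0,v_0]$ by its tangent at $v_0$ produces a minorant of $\varpi$ which is a multiple of a density in $\calC_1$. Under $\pi$ we have $\|x\|^\eta\sim\mathrm{Gamma}(d/\eta,1)$. Proposition~\ref{prop:wpi} thus applies with $\epsilon\le\pi(\|x\|<v_0)\le C_\eta e^{-c_\eta d}$, for constants depending only on $\eta$.
\end{example}

\section{Discussion}\label{sec:disc}

Sampling along lines through members of a population goes back to adaptive direction sampling \cite{GRG}, for which qualitative convergence was studied in \cite{RG}. The stretch move is due to \cite{GW}. Its behaviour in high dimension has been examined numerically and through scaling arguments \cite{HGB,Chen}. Ergodicity of a related affine-invariant interacting diffusion was proved in \cite{GNR}.

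For heavy tails, the closest general result is that of Chandrasekaran, Deshpande and Vempala \cite{CDV}. They analyse the ball walk for a class of densities slightly larger than ours. Their bound is polynomial in the warmness, in $1/\varepsilon$, in the diameter and in a Lipschitz-type parameter. Isoperimetric and weighted Poincar\'e inequalities for convex measures were developed in \cite{Bobkov,BL}. Another approach transforms the state space before running a chain \cite{JG}. Non-asymptotic bounds of this kind were obtained recently in \cite{BM,MFY}, under geometric conditions on the target or its transform, and \cite{Qin} treats scale mixtures of strongly log-concave laws. Theorem~\ref{thm:main} differs from these results in that its bound depends on the target only through $\tau$, while the algorithm requires no choice of centre, scale or transformation.

The theorem is also of interest for log-concave targets. Bounds for hit-and-run \cite{LV} and for coordinate moves \cite{NRS} depend on the roundness of the target. The Dikin walk \cite{KN} is affine-invariant, but it needs an explicit description of the constraints. With only an evaluation oracle, the dependence on roundness is usually removed by separate rounding and annealing phases; see \cite{KoV} and the references there. Those algorithms have much smaller exponents than ours, and for $\tau=1$ they could be applied to the log-concave measure \eqref{eq:lift}. We therefore make no claim to the fastest sampler. What we show is that a single time-homogeneous chain, with no such phases, has a polynomial spectral gap on the whole class.

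Several ingredients of the proof are borrowed. The representation behind \eqref{eq:lift} is standard in the theory of convex measures. Combining a local Poincar\'e inequality with an estimate on the complement is the scheme of the Lyapunov method \cite{BBCG}. The situation in which one coordinate can be refreshed only when the others are favourable is familiar from kinetically constrained models \cite{CMRT}. The new steps are the dichotomy of Proposition~\ref{prop:dich}, which holds for arbitrary anchors, and its combination with Lemma~\ref{lem:count}.

Some questions remain. For $\calC_1$ and $N\ge2d+3$, the worst-case value of $(N\cdot\Gap(P))^{-1}$ lies between $c\cdot d^3$ and $C\cdot d^{11}$, and we do not expect the upper bound to be sharp. Our constant is exponential in $1/\tau$, and the case $N=d+2$ is not covered. Our mixing times require an initial law with a density. Finally, products of heavy-tailed marginals, which are treated for RWM in \cite{ALPW}, are in general not convex measures, and we have no comparable bound for them.

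\appendix

\section{Notation}\label{app:notation}

\begin{itemize}
\item We write $|\cdot|$ for the Euclidean norm of a vector and for the cardinality of a finite set. For a family $\x=(x_i)$, we write $\x_{-i}$ for the family with $x_i$ removed.
\item We write $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $\ELL(\pi)$ or $\ELL(\mu)$, according to the domain of the function. The subspace of centred functions is $\ELL_0$. We put $\var_\mu(f):=\|f-\mu(f)\|_2^2$ and $\|f\|_\osc:=\operatorname{ess\,sup}f-\operatorname{ess\,inf}f$.
\item For $\nu\ll\mu$, we put $\chi^2(\nu,\mu):=\var_\mu(\dd\nu/\dd\mu)$.
\item For a $\mu$-reversible kernel $T$, the Dirichlet form is
\[
\calE(T,f):=\langle(\Id-T)f,f\rangle=\frac12\int\big(f(y)-f(x)\big)^2\,T(x,\dd y)\,\mu(\dd x).
\]
The spectral gap $\Gap(T)$ is one minus the operator norm of $T$ on $\ELL_0(\mu)$.
\item For the stationary chain $(X_k)$ with kernel $T$, the asymptotic variance is $\var(T,f):=\lim_{n\to\infty}n^{-1}\var\big(\sum_{k=1}^nf(X_k)\big)$.
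\end{itemize}

\begin{thebibliography}{99}

\bibitem{ALPW} C.~Andrieu, A.~Lee, S.~Power, and A.~Q. Wang. Weak Poincar\'e inequalities for Markov chains: theory and applications. arXiv:2312.11689, 2023.

\bibitem{BBCG} D.~Bakry, F.~Barthe, P.~Cattiaux, and A.~Guillin. A simple proof of the Poincar\'e inequality for a large class of probability measures. \emph{Electron. Commun. Probab.}, 13:60--66, 2008.

\bibitem{Bax} P.~H. Baxendale. Renewal theory and computable convergence rates for geometrically ergodic Markov chains. \emph{Ann. Appl. Probab.}, 15(1B):700--738, 2005.

\bibitem{Bobkov} S.~G. Bobkov. Large deviations and isoperimetry over convex probability measures with heavy tails. \emph{Electron. J. Probab.}, 12:1072--1100, 2007.

\bibitem{BL} S.~G. Bobkov and M.~Ledoux. Weighted Poincar\'e-type inequalities for Cauchy and other convex measures. \emph{Ann. Probab.}, 37(2):403--427, 2009.

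\bibitem{Borell} C.~Borell. Convex set functions in $d$-space. \emph{Period. Math. Hungar.}, 6:111--136, 1975.

\bibitem{BM} M.~Bre\v{s}ar and A.~Mijatovi\'c. Diffeomorphic Markov chain Monte Carlo: fast mixing for heavy-tailed distributions. arXiv:2608.04284, 2026.

\bibitem{CMRT} N.~Cancrini, F.~Martinelli, C.~Roberto, and C.~Toninelli. Kinetically constrained spin models. \emph{Probab. Theory Related Fields}, 140:459--504, 2008.

\bibitem{CDV} K.~Chandrasekaran, A.~Deshpande, and S.~Vempala. Sampling harmonic concave functions: the limit of convexity based isoperimetry. arXiv:0906.2448, 2009.

\bibitem{Chen} Y.~Chen. New affine invariant ensemble samplers and their dimensional scaling. Preprint, 2025.

\bibitem{FNT} V.~Ferone, C.~Nitsch, and C.~Trombetti. A remark on optimal weighted Poincar\'e inequalities for convex domains. \emph{Rend. Lincei Mat. Appl.}, 23:467--475, 2012.

\bibitem{FM} D.~Foreman-Mackey, D.~W. Hogg, D.~Lang, and J.~Goodman. \texttt{emcee}: the MCMC hammer. \emph{Publ. Astron. Soc. Pac.}, 125:306--312, 2013.

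\bibitem{GNR} A.~Garbuno-Inigo, N.~N\"usken, and S.~Reich. Affine invariant interacting Langevin dynamics for Bayesian inference. \emph{SIAM J. Appl. Dyn. Syst.}, 19(3):1633--1658, 2020.

\bibitem{GRG} W.~R. Gilks, G.~O. Roberts, and E.~I. George. Adaptive direction sampling. \emph{The Statistician}, 43(1):179--189, 1994.

\bibitem{GW} J.~Goodman and J.~Weare. Ensemble samplers with affine invariance. \emph{Commun. Appl. Math. Comput. Sci.}, 5(1):65--80, 2010.

\bibitem{HGB} D.~Huijser, J.~Goodman, and B.~J. Brewer. Properties of the affine-invariant ensemble sampler's `stretch move' in high dimensions. \emph{Aust. N. Z. J. Stat.}, 64(1):1--26, 2022.

\bibitem{JT} S.~F. Jarner and R.~L. Tweedie. Necessary conditions for geometric and polynomial ergodicity of random-walk-type Markov chains. \emph{Bernoulli}, 9(4):559--578, 2003.

\bibitem{JG} L.~T. Johnson and C.~J. Geyer. Variable transformation to obtain geometric ergodicity in the random-walk Metropolis algorithm. \emph{Ann. Statist.}, 40(6):3050--3076, 2012.

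\bibitem{KN} R.~Kannan and H.~Narayanan. Random walks on polytopes and an affine interior point method for linear programming. \emph{Math. Oper. Res.}, 37(1):1--20, 2012.

\bibitem{KV} C.~Kipnis and S.~R.~S. Varadhan. Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. \emph{Comm. Math. Phys.}, 104(1):1--19, 1986.

\bibitem{KoV} Y.~Kook and S.~S. Vempala. Sampling and integration of logconcave functions by algorithmic diffusion. arXiv:2411.13462, 2024.

\bibitem{LS} L.~Lov\'asz and M.~Simonovits. Random walks in a convex body and an improved volume algorithm. \emph{Random Structures Algorithms}, 4(4):359--412, 1993.

\bibitem{LV} L.~Lov\'asz and S.~Vempala. Hit-and-run from a corner. \emph{SIAM J. Comput.}, 35(4):985--1005, 2006.

\bibitem{MFY} F.~Milinanni, T.~Farghly, and J.~Yang. Rapid mixing of stereographic MCMC for heavy-tailed sampling. arXiv:2610.18513, 2026.

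\bibitem{NRS} H.~Narayanan, A.~Rajaraman, and P.~Srivastava. Sampling from convex sets with a cold start using multiscale decompositions. In \emph{Proc. 55th ACM Symposium on Theory of Computing}, 2023.

\bibitem{PW} L.~E. Payne and H.~F. Weinberger. An optimal Poincar\'e inequality for convex domains. \emph{Arch. Rational Mech. Anal.}, 5:286--292, 1960.

\bibitem{Qin} Q.~Qin. Decomposition bounds for MCMC with mixture targets: multimodality and heavy-tailedness. arXiv:2611.20513, 2026.

\bibitem{RG} G.~O. Roberts and W.~R. Gilks. Convergence of adaptive direction sampling. \emph{J. Multivariate Anal.}, 49(2):287--298, 1994.

\end{thebibliography}

\end{document}
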